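\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\scri{\mathcal{I}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\bh{\bar{h}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Iterating the aeon-to-aeon map in Conformal Cyclic Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tod has asked whether Conformal Cyclic Cosmology has an aeon-to-aeon map, and whether its iterates approach a homogeneous and isotropic universe. I answer both questions for radiation-filled aeons near a spatially compact FLRW model, using the nonlinear Einstein equations with no symmetry. If the conformal factor is fixed by Tod's Yamabe prescription, the aeons converge exponentially to FLRW. If it is fixed by the radiation density, FLRW is unstable whenever there is room for density waves longer than an explicit threshold.
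\end{abstract}

\section*{Introduction and sketch of the aeon-to-aeon map}

In Penrose's \emph{Conformal Cyclic Cosmology} (CCC) \cite{P}, the future infinity $\scri$ of each aeon is the big bang of the next. Tod \cite{T22} observes that the FLRW model with radiation and positive $\Lambda$ reproduces itself across $\scri$. He asks for a general \emph{aeon-to-aeon} or A2A map, and speculates, there and in \cite{T23}, that its iteration leads towards this fixed point.

As far as I know, iteration has been studied only within the FLRW class \cite{MS}, while work without symmetry treats a single crossover \cite{T15,KV}. The two ends of an aeon have been studied separately. For a radiation fluid, the 3-metric of the bang determines a local solution when $\Lambda=0$ \cite{N,AT}, and $\Lambda$ was included for homogeneous models in \cite{T07}. Evolution from an interior slice to $\scri$ is treated in \cite{LV,F2}. To iterate, one must join the ends, find a contraction, and avoid losing derivatives at each pass.

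\medskip

I take signature $(-+++)$, $8\pi G=1$ and $\Lambda=3$, and $\Sigma$ is a closed, connected, oriented 3-manifold. With the velocity potential $\tau$ as time, the physical metric and density of an irrotational radiation fluid are
\be\label{gauge}\tilde g=\Omega^2g,\qquad g=-d\tau^2+h(\tau),\qquad \rho=3\Omega^{-4},\ee
and the flow is along $\partial_\tau$. An \emph{aeon} will be a solution of this form on a region $0<\tau<F(x)$, $x\in\Sigma$, with two properties. First, $g$ and $\Omega$ extend smoothly to $\tau=0$, where $\Omega=0$. Second, $g$ and $\phi=1/\Omega$ extend smoothly to $\scri=\{\tau=F\}$, where $\phi=0$. The \emph{datum} of the aeon is $h=h(0)$. I write $\gamma$ for the metric which $g$ induces on $\scri$, carried to $\Sigma$ along the flow.

The FLRW aeon has a datum $\bh$ of constant curvature $K$, and $\Omega=R(\tau)$ with
\be\label{fr}R'^2=1-KR^2+R^4.\ee
I assume $K<2$, which excludes recollapse. Then $F$ is a constant $\tau_F$ and $\gamma=\bh$.

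Now join two aeons by Penrose's reciprocal hypothesis, so that their metrics are $\varphi^{-2}g_b$ and $\varphi^2g_b$. Here $g_b$ is a continuous bridging metric and $\varphi=\hat\Omega^{-1}$ is $C^1$. The field equations give $|d\varphi|^2_{g_b}=-1$ at $\scri$ and $|d\Omega|^2_g=-1$ at the new bang. If $g_b=\vartheta^2g$ in the new aeon then $|\varphi|=\Omega/\vartheta$, so $\vartheta=1$ at the bang. The new datum is therefore the metric
\[h^+=e^{2w}\gamma\]
which $g_b$ induces on $\scri$. We shall see that the datum determines the aeon, so an A2A map is just a rule for $w$. Here are two rules, both of which fix FLRW.

\begin{itemize}
\item The \emph{Yamabe rule}, following Tod \cite{T15,T22}: $w$ is the small function for which $h^+$ has constant scalar curvature. I fix the scale by giving $h^+$ the volume of $h$, which amounts to conserving the total entropy. On $S^3$ this prescription is not single-valued, so there I modify it. The scalar curvature may have a component in the span of the four lowest nonconstant eigenfunctions of $h^+$, and $w$ is to be orthogonal to that span.
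\item The \emph{density rule}: $w=0$, that is, $\hat\Omega=(\Lambda/\hat\rho)^{1/4}$.
\end{itemize}

Let $L=-\Delta+2K$ act on transverse trace-free (TT) tensors of $\bh$. For $\nu>0$ put
\be\label{m}
m(\nu)=\frac{1}{\sqrt{1+K\nu+\nu^2}}\,\sin\left(\sqrt{\nu(1+K\nu+\nu^2)}\int_0^{\tau_F}\frac{d\tau}{R^2+\nu}\right),
\ee
and let $\theta_*$ be the maximum of $|m(\nu)|$ over the nonzero eigenvalues of $L$.

\begin{theorem}\label{t1}
We have $\theta_*<1$. Given $\theta\in(\theta_*,1)$, let $h_0$ be a smooth metric, sufficiently $C^{16}$-close to $\bh$ and of the same volume. Then all the iterates $h_n$ of the Yamabe rule exist, and there is a metric $h_\infty$ of constant curvature $K$ with
\[\|h_n-h_\infty\|_{C^j}\le C_j\theta^n\qquad\mbox{for every }j.\]
\end{theorem}

\begin{theorem}\label{t2}
Suppose that $-\Delta$ on functions has an eigenvalue $\lambda\ne0,3K$ with $\lambda<3K+6$. Then there is a $\delta>0$, and there are metrics $h_0$ arbitrarily $C^\infty$-close to $\bh$, such that some iterate of the density rule has trace-free Ricci tensor of $H^{28}$-norm at least $\delta$. If there is no such eigenvalue, no mode of the linearised map grows, up to diffeomorphisms.
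\end{theorem}

For a cubic torus of side $\ell$, for example, $\theta_*\le(1+(2\pi/\ell)^4)^{-1/2}$, while the density rule is unstable for $\ell>2\pi/\sqrt6$. Thus the answer to Tod's question about convergence depends on the answer to his question about $\hat\Omega$.

With exact radiation on both sides, the conformal metric is $C^{1,1}$ at a crossover, and it is $C^2$ only if the new aeon is FLRW. Section 7 shows how to make it smooth by changing the matter in an arbitrarily thin layer. The numbers of derivatives in the theorems are not optimal.

\section{What are the equations of an aeon?}

A prime is $\nabla_{\partial_\tau}$, a circle denotes the symmetric trace-free spatial part, and $D,\Delta,\dv,\curl$ refer to $h(\tau)$, with $(\curl X)_{ij}=\epsilon_{kl(i}D_kX_{j)l}$. The scalar and trace-free Ricci curvatures of a 3-metric are $r$ and $S$.

Put $\sigma=\frac12\partial_\tau h$ and $T=4d\tau^2+g$. The stress tensor is $\phi^2T$, and its conservation says that $\sigma$ is trace-free. Let $P_{ab}$ and $C_{abcd}$ be the Schouten and Weyl tensors of $g$, and put
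\[p=P_{00},\quad q_i=P_{0i},\quad E_{ij}=C_{0i0j},\quad C_{0ijk}=-\epsilon_{jkl}B_{il}.\]
The Riccati, Gauss and Codazzi identities are
\begin{gather}
\sigma'=P^\circ-E-(\sigma^2)^\circ,\qquad h^{ij}P_{ij}=3p+|\sigma|^2,\label{ric}\\
\Ric_{ij}=E_{ij}+P_{ij}+(3p+|\sigma|^2)h_{ij}+(\sigma^2)_{ij},\label{gau}\\
D_j\sigma_{ki}-D_k\sigma_{ji}=\epsilon_{jkl}B_{il}+h_{ij}q_k-h_{ik}q_j.\label{cod}
\end{gather}
In particular $\dv\sigma=2q$ and $\curl\sigma=B$.

In Friedrich's conformal form \cite{F1}, the Einstein equations are
\be\label{ein}\nabla_a\nabla_b\phi+\phi P_{ab}=\tfrac12\phi^3T_{ab}+fg_{ab},\qquad 2\phi f=1+|d\phi|_g^2.\ee
With $W=C/\phi$, differentiation and the Bianchi identity give
\be\label{bia}\begin{gathered}
\nabla_af=(\tfrac12\phi^2T_{ab}-P_{ab})\phi^b,\qquad \nabla^dW_{abcd}=-J_{abc},\\
2\nabla_{[a}P_{b]c}=\phi J_{abc}-\phi^dW_{abcd},
\end{gathered}\ee
where $J_{abc}=\phi\nabla_{[a}T_{b]c}+3\phi_{[a}T_{b]c}-g_{c[a}T_{b]d}\phi^d$. In terms of $b=-D\phi$,
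\[J_{0ij}=2\phi\sigma_{ij},\quad J_{0i0}=4b_i,\quad J_{ij0}=0,\quad J_{ijk}=-4b_{[i}h_{j]k}.\]
I need two evolution systems, one regular at $\scri$ and one adapted to the bang. In each, $Q$ stands for terms without derivatives that are at least quadratic in the non-scalar unknowns. Its coefficients are analytic in $\tau$ and the scalar unknowns.

\medskip

\emph{The late system.} The unknown is $V=(\phi,\chi,f,p,b,\sigma,q,Z,\cE,\cB)$, where
\[\chi=\phi',\qquad Z=P^\circ-4(\sigma^2)^\circ,\qquad(\cE,\cB)=(E,B)/\phi.\]
The last equation in (\ref{bia}) contains both
\[q'=Dp+4\phi b+Q\quad\mbox{and}\quad \dv P^\circ=2Dp+\tfrac23D|\sigma|^2+4\phi b+Q.\]
Contracting (\ref{cod}) with $\sigma$ gives $D|\sigma|^2=6\dv(\sigma^2)^\circ+Q$. Hence $\dv Z=2Dp+4\phi b+Q$, and (\ref{ric}), (\ref{ein}) and (\ref{bia}) yield
\be\label{late}\begin{aligned}
&\phi'=\chi,\qquad \chi'=\tfrac32\phi^3-\phi p-f,\qquad f'=(p-\tfrac32\phi^2)\chi+Q,\\
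&b'=\phi q,\qquad \sigma'=Z-\phi\cE+Q,\\
&p'=\tfrac13\dv q+Q,\qquad q'=\tfrac12Dp+\tfrac14\dv Z+3\phi b+Q,\\
&Z'=(Dq)^\circ+2(\phi^2-p)\sigma-\chi\cE+Q,\\
&\cE'=\curl\cB-2\phi\sigma+Q,\qquad \cB'=-\curl\cE+Q.
\end{aligned}\ee
In the last line $Q$ is bilinear in $\sigma$ and $(\cE,\cB)$. The system is symmetric hyperbolic, with energy weights $6,4,1$ on $p,q,Z$ and $1$ on the rest.

\medskip

\emph{The early system.} Put
\[N=\Omega',\quad\cH=N/\Omega,\quad\kappa=\Omega^2+\Omega^{-2}-\cH^2,\quad s=\phi\sigma,\quad\psi=\phi-1/\tau.\]
Then $\Omega=\tau/(1+\tau\psi)$ and $N=(1-\kappa\Omega^2+\Omega^4)^{1/2}$. The $ij$ and $00$ components of (\ref{ein}), with (\ref{ric}), give
\begin{gather}
P_{ij}=\Omega D_ib_j-Ns_{ij}+\tfrac12(\kappa+\Omega^2|b|^2)h_{ij},\label{Pij}\\
\cH'=\Omega^2-\Omega^{-2}+\tfrac13\Omega\dv b+\Omega^2(|b|^2-\tfrac13|s|^2).\label{ray}
\end{gather}
There are two expressions for $b'$. One is $b'=\phi q=\frac12(\dv s+\sigma b)$. The other comes from taking the gradient of $\kappa$ and using $D\cH=Nb+\Omega b'+\Omega\sigma b$:
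\[b'=-\frac{D\kappa}{2N}-\frac{2-\kappa\Omega^2}{N\Omega}\,b-\sigma b.\]
Averaging the two, we obtain for $U=(\psi,\kappa,b,s,E,B)$ the system
\be\label{early}\begin{aligned}
\psi'&=-\frac2\tau\psi-\psi^2+\frac{\kappa-\Omega^2}{1+N},\qquad\kappa'=-\tfrac23N\dv b+Q,\\
b'&=\tfrac14\dv s-\frac{D\kappa}{4N}-\frac{2-\kappa\Omega^2}{2N\Omega}\,b+Q,\\
s'&=(Db)^\circ-2\cH s-\phi E+Q,\\
E'&=\curl B-\cH E-2\phi s+Q,\qquad B'=-\curl E-\cH B+Q.
\end{aligned}\ee
Each of $\phi$, $\cH$ and $(2-\kappa\Omega^2)/(2N\Omega)$ is $1/\tau$ plus an analytic function of $(\tau,\psi,\kappa)$. The singular part of (\ref{early}) is therefore $-\tau^{-1}\Pi U$, with the constant matrix
\[\Pi U=(2\psi,\,0,\,b,\,2s+E,\,2s+E,\,B).\]
The energy density
\[|U|^2=\psi^2+3N^{-2}\kappa^2+8|b|^2+2|s|^2+|E|^2+|B|^2\]
symmetrises the principal part, and in this inner product
\be\label{sign}\langle U,\Pi U\rangle=2\psi^2+8|b|^2+|2s+E|^2+|B|^2\ge0.\ee
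So the singular term can be discarded in every forward energy estimate.

It remains to find $U(0)$. Multiplied by $\Omega^3$, (\ref{ein}) reads
\be\label{bang}2\,d\Omega\otimes d\Omega-\tfrac12|d\Omega|_g^2\,g-\Omega\nabla\nabla\Omega+\Omega^2P=\tfrac12(T+\Omega^4g).\ee
At $\tau=0$, the spatial part and its $\tau$-derivative give $\Omega'=1$ and $\sigma=-\Omega''h$. Since $\sigma$ is trace-free,
\be\label{jet}\Omega=\tau+O(\tau^3),\qquad h(\tau)=h+O(\tau^2).\ee
Thus $U$ is smooth at $\tau=0$, and so $\Pi U(0)=0$. Together with (\ref{gau}) and (\ref{Pij}) this gives
\be\label{data}U(0)=(0,\,r/6,\,0,\,-S/3,\,2S/3,\,0).\ee

\section{Does the aeon reach $\scri$?}

Put $\tau_1=\frac12\tau_F$ and $\tau_2=\frac32\tau_F$. The FLRW solution $\bar U$ of (\ref{early}) is regular on $[0,\tau_F)$, and the FLRW solution $\bar V$ of (\ref{late}) is regular on $[\tau_1,\tau_2]$. Write $\eta=h-\bh$, and $|\eta|$ for its $C^8$-norm.

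\begin{proposition}\label{p1}
If $h$ is smooth and $|\eta|$ is small, then $h$ is the datum of exactly one aeon, and $(g,\phi)$ continues as a smooth solution of (\ref{ein}) to $\tau=\tau_2$. Moreover $\gamma-\bh=O(|\eta|)$ in $C^3$, and
\be\label{quad}\gamma=\bh+\dot h(\tau_F)+O(|\eta|^2)\quad\mbox{in }C^2,\ee
where $\dot h$ solves the linearised equations with $\dot h(0)=\eta$.
\end{proposition}

The proof uses two published theorems. The first \cite{KR} concerns $\tau\partial_\tau v+Av=\tau G(\tau,x,v,\partial_xv)$, with $G$ analytic and $A$ constant, diagonal and non-negative. It gives a unique local solution that is analytic in $x$, continuous in $\tau\ge0$ and zero at $\tau=0$. The second \cite{AM} says that a smooth solution of an analytic symmetric hyperbolic system with analytic data is analytic.

\begin{proof}
\emph{Closing the systems.} Since $\Sigma$ is parallelisable, we may orthonormalise a fixed analytic frame with respect to $h$ and propagate it parallelly along $\partial_\tau$. This frame and its connection coefficients obey
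\[\partial_\tau e_i=-\sigma_{ij}e_j,\qquad \partial_\tau\Gamma_{ijk}=-\sigma_{il}\Gamma_{ljk}+\epsilon_{jkl}B_{il}+\delta_{ij}q_k-\delta_{ik}q_j.\]
These equations close (\ref{late}). They also close (\ref{early}) if we use $\Gamma_{ijk}-\Omega(\delta_{ij}b_k-\delta_{ik}b_j)$ as the unknown, because $q=(\Omega b)'-Nb$.

Both closed systems are analytic and symmetric hyperbolic, apart from the term in $\Pi$. This term commutes with spatial derivatives of frame components and has the sign (\ref{sign}). So the usual Sobolev and difference estimates hold, starting from $\tau=0$. With (\ref{data}), they give uniqueness. They also keep the solution within $O(|\eta|)$ of FLRW, in $H^6$ on $[0,\tau_1]$ and in $H^5$ on $[\tau_1,\tau_2]$, and they bound all higher norms. One derivative is lost at $\tau_1$, where $V$ is computed from $U$ and $DU$.

\emph{Analytic data.} The trace-free spatial part and the trace of the Einstein equations are
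\begin{gather}
\sigma'+2\cH\sigma=-S+2\Omega(Db)^\circ,\label{adm}\\
\Omega''=\Delta\Omega-\tfrac16(r+|\sigma|^2)\Omega+2\Omega^3.\nonumber
\end{gather}
With $\Omega=\tau z$ and $u=(h(\tau),z)$, they take the form
\[\partial_\tau^2u+\frac2\tau\partial_\tau u=G(\tau,u,\partial_\tau u,\partial_xu,\partial_x^2u).\]
Apply \cite{KR} to $v=(u-u_0,\partial_\tau u,\partial_x(u-u_0))$, where $u_0=(h,1)$ and $A={\rm diag}(0,2,0)$. The solution is smooth up to $\tau=0$, because $v=\tau\int_0^1t^AG(t\tau)\,dt$. The trace of (\ref{adm}) gives $(\Omega^2{\rm tr}\,\sigma)'=0$, so $\sigma$ is trace-free.

Now consider $Y=\Omega^2(\tilde G+3\tilde g)-T$, where $\tilde G$ is the Einstein tensor of $\tilde g$. It is smooth, vanishes at $\tau=0$, is trace-free and divergence-free for $g$, and has $Y_{ij}=\frac13Y_{00}h_{ij}$. Hence $(Y_{00},Y_{0i})$ solves a regular homogeneous symmetric hyperbolic system with zero data, and $Y=0$.

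We thus have a solution of the Einstein equations for small $\tau$. The closed systems continue it to $\tau_2$, analytically by \cite{AM}. The relations which identify the unknowns with the connection, curvature and derivatives of $(g,\phi)$ are analytic identities, as is (\ref{ein}). They hold on an open set, and hence everywhere.

\emph{Smooth data.} Approximate $h$ in $C^\infty$ by analytic metrics, which is possible because the datum is unconstrained. By the estimates, the solutions converge in every $H^j$, uniformly in $\tau$. Write (\ref{early}) as $U'+\tau^{-1}\Pi U=G$. Then $U=U(0)+\tau\int_0^1t^\Pi G(t\tau)\,dt$, which shows inductively that the limit is smooth at $\tau=0$.

\emph{The boundary.} The FLRW function $1/R$ has a simple zero at $\tau_F$. So $\phi$ vanishes on a graph $\tau=F$ with $F-\tau_F=O(|\eta|)$ in $C^4$, and
\be\label{gam}\gamma=h(F(x),x)-dF^2.\ee
As $\sigma=O(|\eta|)$, this gives the $C^3$ bound, and also $\gamma=h(\tau_F)+O(|\eta|^2)$ in $C^2$. Finally, the difference from FLRW solves the linearised systems up to a quadratic source containing one derivative. The linear estimates, in $H^5$ and $H^4$ on the two intervals, then give (\ref{quad}).
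\end{proof}

\section{What happens to each mode?}

I measure the distance from FLRW by
\[\cR(h)=\Ric(h)-2Kh.\]
On a space form any perturbation splits as $\eta=\mathcal{L}_X\bh+2\zeta\bh+\eta^{TT}$ \cite{B}, and the linearisation of $\cR$ is
\be\label{lin}\dot\cR\eta=-DD\zeta-(\Delta\zeta+4K\zeta)\bh+\tfrac12L\eta^{TT}.\ee
The TT term is $L^2$-orthogonal to the rest, and orthogonal eigenfunctions $\zeta$ give orthogonal contributions. On TT tensors $L+K=\curl^2\ge0$ and $L-2K\ge0$. So $L$ is positive, apart from the parallel tensors when $K=0$.

The mode equations turn out to be of Lam\'e type, and Hermite's method \cite{WW} solves them. If $\Xi>0$ and
\[\tfrac12\Xi\Xi''-\tfrac14\Xi'^2-\mathcal{V}\Xi^2=\omega^2\]
is constant, then direct substitution shows that $u''=\mathcal{V}u$ has the solution
\be\label{her}u=\omega^{-1}\sqrt\Xi\,\sin\omega I,\qquad I=\int_0^\tau\frac{d\tau}{\Xi}.\ee

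\medskip

\emph{Gravitational waves.} By (\ref{adm}), the amplitude of an eigentensor of $L$ with eigenvalue $\nu>0$ obeys
\[a''+2\cH a'+\nu a=0,\qquad a(0)=1,\quad a'(0)=0.\]
Then $u=Ra$ has $\mathcal{V}=2R^2-K-\nu$. By (\ref{fr}) we may take $\Xi=R^2+\nu$ and $\omega^2=\nu(1+K\nu+\nu^2)$. Hence $a=\sqrt\nu\,u/R$ with $u$ as in (\ref{her}), and $a(\tau_F)=m(\nu)$.

Since $(a'^2+\nu a^2)'=-4\cH a'^2$ and $a$ is not constant, $|m(\nu)|<1$. Also $m(\nu)\to0$ as $\nu\to\infty$. So $\theta_*<1$.

\medskip

\emph{Density waves.} Take an eigenfunction of $-\Delta$ with eigenvalue $\lambda=3l>0$, and let $d$ be the corresponding amplitude in the perturbation of $\log\Omega$. By (\ref{jet}) and (\ref{ray}), $d=O(\tau^2)$ and
\[d''=(2R^2+2R^{-2}-l)\,d.\]
Here $R^2+R^{-2}=\cH^2+K$ and $\cH'^2=(\cH^2+K)^2-4$. So we may take $\Xi=\cH^2+l$ and $\omega^2=l((l-K)^2-4)$, and $d$ is a multiple of (\ref{her}). For $K=0$ this solution was found by Lasenby, Handley, Bartlett and Negreanu \cite{Las}.

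By (\ref{gau}) and (\ref{Pij}), the perturbation of $r$ is $\dot r=12(\cH'd-\cH d'-ld)$. For the solution (\ref{her}),
\[\frac{\dot r}{12}=\frac{l(K-l-2R^{-2})}{\omega\sqrt\Xi}\sin\omega I-\frac{\cH}{\sqrt\Xi}\cos\omega I.\]
The first term vanishes at both ends, where $\cH/\sqrt\Xi\to1$. Since $\dot r=-4(\Delta+3K)\zeta$, a mode of $\zeta$ with $\lambda\ne3K$ is multiplied over the aeon by
\be\label{M}M(\lambda)=\cos\left(\sqrt{l\,((l-K)^2-4)}\int_0^{\tau_F}\frac{d\tau}{\cH^2+l}\right),\qquad l=\lambda/3.\ee
The constant mode is preserved, because $\sigma$ is trace-free. A nonzero eigenvalue $\lambda=3K$ occurs only on $S^3$, and its modes are Lie derivatives.

All nonzero eigenvalues have $l\ge K$. So $|M|\le1$ for $\lambda\ge3K+6$. Below this threshold the cosine is a hyperbolic cosine and $M>1$. This proves the last sentence of Theorem \ref{t2}.

\section{Are derivatives lost on the way?}

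A linear contraction says little about the iterates if the remainder loses derivatives, as it does in (\ref{quad}). I shall show that the Yamabe rule in fact gains a derivative of curvature.

From now on $\|X\|_j^2=\sum_{i\le j}\int|D^iX|^2$, formed with the metric under discussion. The first step is a standard form of the rigidity of space forms.

\begin{lemma}\label{l1}
If $h$ is $C^{10}$-close to $\bh$, there are a diffeomorphism $\Psi$ near the identity and a metric $\bh'$ of constant curvature $K$ such that
\[\|\Psi^*h-\bh'\|_{C^8}\le C\|\cR(h)\|_8.\]
If $K\neq0$ then $\bh'=\bh$. If $K=0$ then $\bh'-\bh$ is small and parallel.
\end{lemma}

\begin{proof}
Ebin's slice theorem \cite{E} gives a $\Psi$ for which $\eta=\Psi^*h-\bh$ is divergence-free and small in $H^{10}$. On divergence-free tensors $\dot\cR$ has injective symbol. By (\ref{lin}) its kernel there is trivial if $K\ne0$, and consists of the parallel tensors if $K=0$. Write $\eta=\eta_0+\eta_1$, with $\eta_0$ the projection on the kernel, and put $\bh'=\bh+\eta_0$. Then $\cR(\bh')=0$, so $\cR(\Psi^*h)=\dot\cR\eta_1+o(\|\eta_1\|_{10})$ in $H^8$. The elliptic estimate $\|\eta_1\|_{10}\le C\|\dot\cR\eta_1\|_8$ completes the proof.
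\end{proof}

If $h$ has the volume of $\bh$, a small rescaling lets us assume that $\bh'$ does too. Proposition \ref{p1} holds with $\bh'$ in place of $\bh$, with uniform constants.

Next I check that the Yamabe rule is well defined. The unknowns are $w$ and a constant $c$, and the equations are $r(h^+)=c$ and the volume condition. Their linearisation is, up to a factor in the second entry,
\[(w,c)\mapsto\Big(-4(\Delta+3K)w-c,\ \int w\Big).\]
By the Lichnerowicz--Obata theorem this is invertible unless $\Sigma=S^3$. On $S^3$ the first equation is replaced by $(1-\pi_1)(r(h^+)-c)+\pi_1w=0$, where $\pi_1$ projects on the four eigenfunctions, and the linearisation is again invertible.

So $w$ is a smooth function of $\gamma$ in $C^{2,1/2}$. To first order it removes the $\zeta$-part of $\gamma-\bh$, up to a Lie derivative, and it leaves the TT part alone.

\begin{proposition}\label{p2}
There is a $C^{10}$-neighbourhood of $\bh$ with the following property. For each $k\ge14$, if $h$ lies in it and $\ve=\|\cR(h)\|_k$ is small enough, then
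\be\label{drift}\|\gamma-h\|_{C^{k-4}(h)}\le C_k\ve.\ee
If $h$ also has the volume of $\bh$, then the Yamabe rule gives
\be\label{gain}\|h^+-h\|_{C^{k-4}(h)}+\|\cR(h^+)\|_{k+1}\le C_k\ve.\ee
\end{proposition}

\begin{proof}
All the metrics that occur are uniformly equivalent to $\bh$. By Kato's inequality, the embeddings $H^1\subset L^6$ and $W^{1,6}\subset L^\infty$ hold for tensors with uniform constants. So do the usual product estimates and the embedding $H^j\subset C^{j-2}$. Bochner's formula, applied to $D^jX$ and $D^jv$, gives
\be\label{ell}\begin{gathered}
\|X\|_{j+1}\le C(\|\dv X\|_j+\|\curl X\|_j+\|X\|_j),\\
\|v\|_{j+2}\le C(\|\Delta v\|_j+\|v\|_{j+1})
\end{gathered}\ee
for symmetric trace-free $X$ and functions $v$. The constant depends on $\|\Ric\|_{\max(j,2)}$.

\emph{Energy estimates.} Apply $D^j$ to the equation for $X=U-\bar U$ or $X=V-\bar V$. Commuting $D^j$ with the prime and with $D$ produces the contractions
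\[D^i\sigma* D^{j-i}X\quad(i\le j),\qquad D^i\Ric* D^{j-1-i}X\quad(i\le j-1).\]
Thus an estimate in $H^j$ needs $\sigma$ in $H^j$ and $\Ric$ in $H^{j-1}$.

For the early system, $\sigma=\Omega s$, and $\Ric$ is a function of $U$ and $DU$ by (\ref{gau}) and (\ref{Pij}). For the late system both are functions of $V$. So the estimates close, the singular term being handled by (\ref{sign}). Starting from (\ref{data}), Gronwall's inequality and continuity give
\be\label{uv}\|U-\bar U\|_k\le C\ve\ \mbox{ on }[0,\tau_1],\qquad \|V-\bar V\|_{k-1}\le C\ve\ \mbox{ on }[\tau_1,\tau_2].\ee
Hence $\sigma$ and $F-\tau_F$ are $O(\ve)$ in $C^{k-3}$, and (\ref{drift}) follows from (\ref{gam}).

\emph{One more derivative of the Weyl tensor.} On the late interval, $\dv\sigma=2q$ and $\curl\sigma=\phi\cB$. So (\ref{ell}) and (\ref{uv}) give $\|\sigma\|_k\le C\ve$. Also $\phi$ is bounded in $H^k$, because $D\phi=-b$, and $\Ric$ is bounded in $H^{k-1}$. This is all that an $H^k$ estimate for the last line of (\ref{late}) requires. At $\tau_1$ the pair $(\cE,\cB)$ is controlled by $U$ itself. Therefore
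\[\|(\cE,\cB)\|_k\le C\ve\quad\mbox{on }[\tau_1,\tau_2].\]

\emph{Passing to $\scri$.} Integrate the same energy identities over $\tau_1\le\tau\le F$. Since $dF$ is small, the flux through $\scri$ is positive definite. So $D^j(V-\bar V)$ for $j\le k-1$, and $D^j(\cE,\cB)$ for $j\le k$, are $O(\ve)$ in $L^2(\scri)$.

The equations convert primes into spatial derivatives. In each resulting product at most one factor has more than $k-3$ derivatives, and the others are bounded pointwise. The bounds therefore hold for space-time derivatives as well. In particular $\nabla^jW=O(\ve)$ in $L^2(\scri)$ for $j\le k$.

By (\ref{ein}), $\scri$ has unit normal $n=\nabla\phi$, with $\nabla n=fg$ there. The Weyl tensor $\phi W$ vanishes on $\scri$. Gauss's equation and (\ref{bia}) then give
\[{\rm Schouten}(\gamma)=P^\top-\tfrac12f^2\gamma,\qquad{\rm Cotton}(\gamma)_{abc}=-(n^dW_{abcd})^\top,\]
where $\top$ is the pull-back to $\scri$. An intrinsic derivative of order $j$ involves space-time derivatives up to order $j$, and derivatives of $f$ up to order $j-1$. In FLRW, $P=\frac K2g+Kd\tau^2$ and $f(\tau_F)=0$, while in general $(d\tau)^\top=b^\top/\chi$. We conclude that
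\be\label{cot}\|\cR(\gamma)\|_{k-1}+\|{\rm Cotton}(\gamma)\|_k\le C\ve.\ee

\emph{The rescaling.} By Lemma \ref{l1} and Proposition \ref{p1}, $w$ is $O(\ve)$ in $C^2$ and $r(h^+)-6K$ is $O(\ve)$ in $C^0$. With derivatives taken for $\gamma$,
\[4\Delta w=r(\gamma)-2|Dw|^2-e^{2w}r(h^+).\]
Since $r(h^+)$ is constant, repeated use of (\ref{ell}) gives
\[\|w\|_{k+1}+\|r(h^+)-6K\|_{k+1}\le C\ve.\]
On $S^3$, $r(h^+)$ also contains $O(\ve)$ multiples of four normalised eigenfunctions $v_i$. These obey $\Delta v_i+Dw\cdot Dv_i=-\lambda_ie^{2w}v_i$. The same induction bounds them in $H^{k+1}$, with the same conclusion.

The bound on $h^+-h$ follows. So does (\ref{cot}) with $h^+$ in place of $\gamma$, because the Cotton tensor is conformally invariant. For $h^+$ we have $\dv S=\frac16Dr$, and $\curl S$ is the dual of the Cotton tensor. Both are $O(\ve)$ in $H^k$. Applying (\ref{ell}) with $j=k-1$ and then $j=k$ gives $\|S\|_{k+1}\le C\ve$, which completes (\ref{gain}).
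\end{proof}

\section{Do the aeons converge?}

We can now prove Theorem \ref{t1}. Fix $\theta_1\in(\theta_*,\theta)$ and put
\[x_n=\|\cR(h_n)\|_0,\qquad y_n=\|\cR(h_n)\|_{14}.\]
Suppose that $h_n$ is in a small $C^{10}$-neighbourhood of $\bh$ and that $y_n$ is small.

The A2A map commutes with diffeomorphisms. So by Lemma \ref{l1} we may compute $x_{n+1}$ as if $h_n=\bh'+\eta$ with $|\eta|\le Cy_n$. By (\ref{quad}), Section 3 and the linearisation of the Yamabe rule,
\[\cR(h_n)=\dot\cR\eta+O(y_n^2),\qquad \cR(h_{n+1})=m(L)\,\tfrac12L\eta^{TT}+O(y_n^2)\]
in $L^2$. By the orthogonality in (\ref{lin}), $\|\frac12L\eta^{TT}\|_0\le\|\dot\cR\eta\|_0$. Since $\theta_*$ depends continuously on $\bh'$, we obtain
\[x_{n+1}\le\theta_1x_n+Cy_n^2.\]

Integration by parts gives $\|X\|_{14}\le\beta\|X\|_{15}+C_\beta\|X\|_0$ for any $\beta>0$. Taking $\beta$ small and using (\ref{gain}), we get
\[y_{n+1}\le\theta_1y_n+C_1x_{n+1}.\]
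This is where the gain of a derivative is needed.

Choose $\mu>0$ with $(1+\mu C_1)\theta_1<\theta$. For small $y_n$ the two inequalities combine to give
\[x_{n+1}+\mu y_{n+1}\le\theta\,(x_n+\mu y_n).\]
Thus $y_n\le C\theta^ny_0$, and (\ref{gain}) gives $\|h_{n+1}-h_n\|_{C^{10}}\le C\theta^ny_0$. These increments are summable. If $h_0$ is close enough to $\bh$, the sequence therefore never leaves the neighbourhood, and the induction continues for all $n$.

For higher derivatives, suppose that $\|\cR(h_n)\|_k=O(\theta^n)$. Proposition \ref{p2} then applies at level $k$ for all large $n$, and gives the same decay at level $k+1$. So $\|h_{n+1}-h_n\|_{C^j(h_n)}=O(\theta^n)$ for every $j$. Hence $h_n$ converges at this rate in every $C^j$, and the limit has $\cR(h_\infty)=0$. In three dimensions this means constant curvature $K$. \qed

\section{Does the choice of $\hat\Omega$ matter?}

For Theorem \ref{t2} we have $h_{n+1}=\gamma(h_n)$. The proof is a cone argument of the usual kind, with interpolation making up for the loss of derivatives.

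Define an operator $\mathcal{T}$ on symmetric tensors in $L^2(\bh)$. It multiplies the contributions of the modes to (\ref{lin}) by $M(\lambda)$ and $m(\nu)$, and it is zero on their orthogonal complement. It is bounded and self-adjoint. By (\ref{quad}),
\be\label{T}\cR(h_{n+1})=\mathcal{T}\cR(h_n)+O(|h_n-\bh|^2)\quad\mbox{in }L^2.\ee
Let $\pi$ project on the finitely many modes with $M>1$, and let $M_0>1$ be the smallest of these multipliers. On the kernel of $\pi$ the norm of $\mathcal{T}$ is at most $1$.

Write $\cR_n=\cR(h_n)$ and $x_n=\|\cR_n\|_0$. Say that $h_n$ is \emph{in the cone} if $\|\pi\cR_n\|\ge\|(1-\pi)\cR_n\|$ in $L^2(\bh)$. Fix a small $\delta_1$, and take $h_0=(1+t\zeta)\bh$, with $\zeta$ an unstable eigenfunction and $t>0$ arbitrarily small. Then $h_0$ is in the cone and $t\le Cx_0$.

Suppose that for all $j\le n$ the metric $h_j$ is in the cone and $\|\cR_j\|_{28}\le\delta_1$. Suppose also that $\|\pi\cR_j\|$ has grown by a factor of at least $\frac12(1+M_0)$ at each step. Interpolation gives $\|\cR_j\|_{14}\le C(\delta_1x_j)^{1/2}$. Summing (\ref{drift}) as a geometric series, we find
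\[\|h_j-\bh\|_{C^{10}}\le C(\delta_1x_n)^{1/2}\le C\delta_1\qquad(j\le n+1).\]
So the error in (\ref{T}) is at most $C\delta_1x_n$. For small $\delta_1$, it follows that $h_{n+1}$ is in the cone and that $\|\pi\cR_{n+1}\|\ge\frac12(1+M_0)\|\pi\cR_n\|$.

This growth cannot continue for ever. So there is a first $n$ with $\|\cR_n\|_{28}>\delta_1$, and this $h_n$ is still in the cone and within $C\delta_1$ of $\bh$.

It remains to see that $h_n$ has not simply moved to another FLRW model. By $Dr=6\dv S$ and Poincar\'e's inequality, there is a constant $c$, with $|c|\le Cx_n$, such that $\|\cR_n-ch_n\|_{28}\le C\|S\|_{28}$. Since $\pi\bh=0$, the cone condition gives
\[x_n\le C\|S\|_{28}+C\delta_1|c|.\]
Hence $|c|\le C\|S\|_{28}$, and so $\|S\|_{28}\ge\delta_1/C$. This bound is independent of $t$. \qed

\section{How smooth is the crossover?}

Near $\scri$, choose the defining function $\varphi$ for which $g_b=\varphi^2\tilde g$ induces $h^+$ and $|d\varphi|^2_{g_b}=-1$. This means solving a non-characteristic first-order equation. In this gauge $f=0$ in (\ref{ein}), so $\scri$ is totally geodesic. In Gaussian coordinates, with $\tau=-\varphi$,
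\[g_b=-d\tau^2+h^++O(\tau^2).\]
This is a Starobinsky expansion satisfying Penrose's delayed rest mass hypothesis. By (\ref{jet}), the metric $g$ of the next aeon has the same form, with $\Omega=\tau+O(\tau^3)$. So the two sides join in a $C^{1,1}$ bridging metric, and the reciprocal hypothesis holds.

The join is $C^2$ only if $h^+$ has constant curvature, because the Weyl tensor vanishes at $\scri$ while $E=\frac23S$ at the bang. This is the known obstruction to having a perfect fluid after a smooth crossover \cite{AT,T15}.

To obtain a smooth model, extend $g_b$ smoothly to $\tau>0$. Take a cut-off $\beta(\tau/\delta)$, equal to $1$ near $\tau=0$ and to $0$ for $\tau\ge\delta$. In the new aeon use
\[g_\delta=\beta g_b+(1-\beta)g,\qquad \Omega_\delta=\beta\tau+(1-\beta)\Omega.\]
Since $g-g_b=O(\tau^2)$ and $\Omega-\tau=O(\tau^3)$, the curvature of $g_\delta$ is bounded. Also $d\Omega_\delta=d\tau+O(\tau^2)$ and $\nabla\nabla\Omega_\delta=O(\tau)$, all uniformly in $\delta$. The left side of (\ref{bang}) is $\Omega^2$ times the physical Schouten tensor. So the stress tensor in the layer is
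\[\Omega_\delta^{-2}\,(T+O(\tau^2)).\]
This is radiation with a small relative correction, of the order found in \cite{T15}, and for small $\delta$ it satisfies the dominant energy condition.

Doing this at every crossover turns each sequence in Theorem \ref{t1} into a future-infinite CCC model. Its conformal metric is smooth, and its Weyl tensor vanishes at every crossover. Its matter is exactly radiation outside arbitrarily thin layers, and its successive data converge to those of FLRW.

\medskip

As in \cite{P,T15}, the matter in the layers is read off from the Einstein tensor and is not derived from a field theory. Outside them, the new aeon remembers only the metric $h^+$. Matter that carries more information through $\scri$, such as collisionless particles or magnetic fields, would give a different A2A map. The theorems leave that case open, along with dust, black holes and data far from FLRW.

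\end{document}
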